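# A jeu de taquin for all classical types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lecouvey proved that Sheats's symplectic jeu de taquin commutes with the crystal operators and is confluent, and he deduced a jeu de taquin for type B. Type D was left open. We give one explicit sliding rule for Kashiwara–Nakashima tableaux of types B, C and D, with or without a spin column. We prove that it commutes with the crystal operators and that rectification is independent of all choices. In type C it is Sheats's algorithm.

## 1. Introduction

Kashiwara and Nakashima [KN] described the crystals of the classical Lie algebras by tableaux, which we call KN tableaux. The following was known about sliding algorithms for them.

* **Type C.** Sheats [Sh] defined a jeu de taquin. Lecouvey [L1, Theorem 6.3.8, Corollary 6.3.9] proved that its slides are crystal isomorphisms and that every order of rectification gives the insertion tableau.
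* **Type B.** Lecouvey [L2] obtained a jeu de taquin by doubling the columns and applying the type C algorithm.
* **Type D.** There is an insertion algorithm [L2], but the doubling method fails. Azenhas, González, Huang and Torres [AGHT] record that "a jeu de taquin for type $D_n$ is not known".

In infinite rank, Lecouvey [L3] and Gerber–Lecouvey [GL, §4.2] obtained, through crystal isomorphisms, operators that move a box between two columns. In types B and C these correspond to the sliding rules above. There are also sliding procedures in other models, namely Littelmann paths [vL1] and the spinor model [JK].

**What is new.** Theorem 1 extends Lecouvey's theorem to all classical types and all dominant weights. In particular it gives a jeu de taquin for KN tableaux of type D. The key is Theorem 2: after an explicit rewriting of two adjacent columns, which we call *resolution*, the correct move is Schützenberger's ordinary move. Resolution also replaces the configuration conditions of [KN] by ordinary semistandardness. As an application we obtain evacuation in type D (Section 8).

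**Borrowed ideas.** The reduction to type A in Section 3 is in substance that of [L3, GL], and we include proofs. The scan in §2.3 is a relative of De Concini's bijection [DC], of the map $\Theta$ in [L1], and of the commutation rule in [Kw]. Reading a factor $\bar n n$ as two zeros comes from [L2].

## 2. The algorithm and the results

### 2.1 Crystals and tableaux

Fix a type B, C or D and a rank $n\ge2$, with $n\ge4$ in type D. The *letters* are the nonzero integers, together with $0$ in type B. The arrows of colour $i\ge1$ are $-(i+1)\to-i$ and $i\to i+1$. The arrows of colour $0$ are
$$-1\to0\to1\ \ (\mathrm B),\qquad -1\to1\ \ (\mathrm C),\qquad -2\to1,\ \ -1\to2\ \ (\mathrm D).$$
The letters $-k$ and $k$ have as weights plus and minus the $k$-th unit vector. In *rank $n$* we use the letters with $|x|\le n$ and the colours $0,\dots,n-1$. The letters $k$ and $\bar k$ of [KN, L1, L2] are our $-(n+1-k)$ and $n+1-k$.

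The operators $e_i,f_i$ act on words by the signature rule. Replace each letter $x$ by $-^{\varepsilon_i(x)}+^{\varphi_i(x)}$ and repeatedly cancel factors $+-$. Then $e_i$ acts at the rightmost remaining $-$, and $f_i$ at the leftmost remaining $+$. An operator therefore acts on each factor of a word either trivially or as that same operator. Prefixes of highest weight words are of highest weight.

Write $w\sim_n w'$ if an isomorphism of rank $n$ components sends $w$ to $w'$. This is the plactic congruence. Write $w\approx w'$ if $w\sim_N w'$ for all large $N$. This is also a congruence. For words of rank $n$ it implies $\sim_n$, by restricting the isomorphism.

Two symmetries preserve both congruences.

* In type D, $\sigma$ exchanges the letters $1,-1$, and hence the colours $0,1$. In types B and C put $\sigma=\mathrm{id}$.
* The map $w\mapsto w^*$ reverses a word and negates its letters. It exchanges $e_i$ and $f_i$.

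For a finite set $X$ of positive integers, $X$ also denotes its increasing word, and $\overline X$ denotes the increasing word on $-X$. A *column* is a word
$$[X,z,Y]=\overline X\,Z\,Y,$$
where $Z=0^z$ in type B, $z=0$ and $Z$ is empty in type C, and $z$ is even and $Z=(1,-1)^{z/2}$ in type D. These are the usual columns, and the expression is unique.

Let $h(L)$ be the height of a column $L$, and let $\nu_m(L)$ be the number of its letters with $|x|\ge m$. A column with letters of rank $n$ is *admissible* if
$$h(L)\le n\quad\text{and}\quad \nu_m(L)\le n+1-m\quad(1\le m\le n).$$
It is *critical* if it is not admissible but all its proper factors are.

The *contraction* $\widetilde L$ of a critical column is defined as follows. Take the largest $m\le n$ with $\nu_m(L)>n+1-m$, and erase a letter $m$ and a letter $-m$ (adjacent ones if $m=1$ in type D). If there is no such $m$, the type is B and we erase one $0$.

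A filling $T$ with columns $C_1,\dots,C_l$, each read downwards, has word $w(T)=C_l\cdots C_1$. In particular a *pair* $(L,R)$ of a left and a right column has word $RL$. Let $H_\lambda$ be the filling of $\lambda$ whose $k$-th row consists of letters $-(n+1-k)$. We use two published results.

**(K1)** [KN] For $\lambda$ with at most $n$ rows, the KN tableaux of shape $\lambda$ are the fillings whose words lie in the rank $n$ component of $w(H_\lambda)$ or of $\sigma w(H_\lambda)$. Those with one column are the admissible columns.

**(K2)** [L1, §3.2], [L2, §3] If $L$ is critical, then $\widetilde L$ is admissible and $L\sim_n\widetilde L$.

Each word $w$ of rank $n$ is equivalent to the word of a unique KN tableau $P(w)$. Every column is admissible in large rank, so crystal operators preserve the set of columns. The rank $n$ operators preserve admissibility and criticality, and they commute with contraction because $\widetilde L=P(L)$.

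Following [L1, Lemma 6.1.3], a *skew KN tableau* is a filling of $\lambda/\mu$ by admissible columns with this property: for all large $N$, filling the $k$-th row of $\mu$ with letters $-(N+1-k)$ gives a KN tableau of rank $N$.

In types B and D, the *spin column* $S_X$, for $X\subseteq[n]=\{1,\dots,n\}$, is the column $[X,0,[n]\setminus X]$ regarded as an element of a spin crystal (see Section 7). A *spin skew tableau* is a skew KN tableau whose first column is some $S_X$, regarded in this way. Its word is $C_l\cdots C_2\otimes S_X$.

### 2.2 Facts from type A

Let $L,R$ be strictly increasing words, of heights $a,b$, in a totally ordered alphabet. List their letters in increasing order, placing a letter of $L$ before an equal letter of $R$. Write "(" for each letter of $L$ and ")" for each letter of $R$, and match the brackets.

Let $\mathrm{ov}_A(L,R)$ be the number of matched pairs. The partial map $E_A$ moves the letter of the last unmatched ")" to $L$. Its inverse $F_A$ moves the letter of the first unmatched "(" to $R$. The following facts are standard [F, vL2].

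**(A1)** Placed as adjacent columns of a skew shape, with $k$ common rows, $L$ and $R$ are semistandard if and only if $k\le\mathrm{ov}_A(L,R)$.

**(A2)** There is at most one pair of heights $(a+1,b-1)$ whose word is Knuth equivalent to $RL$. It exists exactly when $E_A(L,R)$ does, and equals it. A horizontal move in a Schützenberger slide changes the two columns by $E_A$.

**(A3)** Call a word *negative* or *positive* if all its letters are. On either class, Knuth equivalence is the crystal equivalence for the colours $i\ge1$. The operators of these colours commute with $E_A$ and preserve $\mathrm{ov}_A$.

### 2.3 Resolution

A *scan* acts on two finite sets $X,Y$ of positive integers and carries a counter. At an index $k$ it does the following.

* If $k$ lies in both sets, remove it from both and add $1$ to the counter.
* If $k$ lies in neither set and the counter is positive, insert it in both and subtract $1$.
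* Otherwise do nothing.

Let $L=[X_1,z_1,Y_1]$ and $R=[X_2,z_2,Y_2]$. Scan $(X_1,Y_2)$ downwards, through $k=\dots,3,2,1$, starting with counter $0$. Call the resulting sets $X_1',Y_2'$ and the final counter $c$. Put
$$r=\begin{cases}c\bmod2&\text{in type D},\\0&\text{in types B, C},\end{cases}\qquad d=c-r,\qquad y_j=z_j+r.$$
The *resolution* of $(L,R)$ is the pair
$$L^\sharp=\overline{X_1'}\ o_1\cdots o_d\ 0^{y_1}\ Y_1,\qquad R^\sharp=\overline{X_2}\ o_1\cdots o_d\ 0^{y_2}\ Y_2'.$$
It has the same heights as $(L,R)$. The $o_k$ are new symbols, and the order is
$$\text{negative letters}<o_1<o_2<\cdots<\text{zeros}<\text{positive letters}.$$
The zeros are regarded as distinct. They increase down $R^\sharp$ and then down $L^\sharp$. So a semistandard arrangement never has two zeros in one row.

Each step of a scan is an involution, so resolution can be undone. Take $r=y_1\bmod2$ in type D and $r=0$ otherwise, and put $z_j=y_j-r$. Then scan $(X_1',Y_2')$ upwards from $k=1$, starting with counter $d+r$.

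Resolution is thus a bijection onto the pairs of the displayed form, subject only to these conditions: $y_1=y_2=0$ in type C, and $d$ and $y_1+y_2$ are even in type D. The map $E_A$ preserves this set, because the two copies of each $o_k$ are matched with each other.

### 2.4 The slide

Let $T$ be a skew KN tableau of shape $\lambda/\mu$. Put a hole in an inner corner, that is, a corner of $\mu$, say in column $j$.

1. Let $L$ be the entries of the column containing the hole, and $R$ those of the next column (possibly empty). Lift the hole to the top cell of its column, shifting the entries above it down.
2. Overwrite $L,R$ by $L^\sharp,R^\sharp$. Make ordinary moves: exchange the hole with the smaller of its lower and right neighbours, taking the lower one in a tie. Continue until the hole has moved right once, or has neither neighbour.
3. Undo the resolution. If the hole moved right, return to step 1. Otherwise delete its cell and call the result $T^\circ$.
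4. If column $j$ of $T^\circ$ is critical, replace it by its contraction. Delete its bottom cell, and also its top cell if two letters were erased.

For spin skew tableaux, step 4 has one modification. If the spin column has received a letter and become $[X,z,Y]$, replace it by $S_X$ and delete its bottom cell.

Call the outcome $\mathrm{jdt}(T)$.

**Theorem 1.** *The following hold in types $B_n$, $C_n$ and $D_n$.*

(a) *A filling of a skew shape by admissible columns is a skew KN tableau if and only if every two adjacent columns become semistandard when resolved. For straight shapes, these fillings are the KN tableaux.*

(b) *The skew KN tableaux of a given shape form a crystal. For each inner corner, $\mathrm{jdt}(T)$ is a well-defined skew KN tableau, and $w(\mathrm{jdt}(T))\sim_n w(T)$. The slide commutes with $e_i,f_i$ for $0\le i<n$, and maps each component isomorphically onto its image.*

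(c) *Every maximal sequence of slides starting at $T$ ends at $P(w(T))$.*

(d) *In types B and D, the spin skew tableaux of straight shape are the spin tableaux of [KN], and (b) and (c) hold for spin skew tableaux.*

(e) *In type C, $\mathrm{jdt}$ is the slide of Sheats and Lecouvey.*

**Theorem 2.** *Let $(L,R)$ be any pair of columns, of heights $(a,b)$. A pair $(L',R')$ of heights $(a+1,b-1)$ with $R'L'\approx RL$ exists if and only if $E_A(L^\sharp,R^\sharp)$ exists. It is then unique, and its resolution is $E_A(L^\sharp,R^\sharp)$.*

So our horizontal move is the only one that respects the plactic congruence in all large ranks.

**Example** (type $D_4$). Here $c=3$, so $d=2$ and $y_1=y_2=1$.

```
  T         resolve     slide       T°        contract

 *  1       *   o1      o1  o1     -3  1           1
-4  2       o1  o2      o2  o2     -2  2       -3  2
-3  3       o2  0       0   *       1  3       -2  3
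-2  4       0   1       0   1      -1           1
 1          1           1           1
```

A second slide raises the left column and completes the rectification. In rank $n\ge5$ there is no contraction and $T^\circ$ is the answer.

## 3. Reduction to type A

In Sections 3–5 all letters and colours are allowed. We use two consequences of the signature rule.

*Pushing.* If $e_iu$ is defined, then $e_i^{k+1}(uv)=(e_iu)(e_i^kv)$ for some $k\ge0$.

*Shifting.* Let $u$ be negative, with absolute values at most $t$. Applying maximal powers of $e_t,\dots,e_1$ in this order subtracts $1$ from every letter. Likewise, maximal powers of $f_t,\dots,f_1$ add $1$ to every letter of a positive word with letters at most $t$.

Call a word *plain* if it contains no $0$ and no two opposite letters.

**Lemma 3.**

(i) *Every word can be made negative by a product of operators $e_i$.*

(ii) *Let $u$ be negative, $v$ positive and $t\ge1$. Operators of colours $\ge1$ can turn $uv$ into a plain word all of whose absolute values exceed $t$.*

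(iii) *Let $w$ be plain. There are a product $g$ of crystal operators and an order-preserving injection $\iota$ of the letters of $w$ into the negative letters, such that $g(w')=\iota(w')$ for every rearrangement $w'$ of $w$.*

*Proof.* (i) Write the word as $ux$, with $x$ a letter. By induction, shifting and pushing, make $u$ negative with absolute values greater than $|x|+2$. Meanwhile $x$ becomes a letter $x'\le x$. If $x'\ge0$, lower it to a negative letter using colours less than $\max(x',1)$. These colours do not involve the other letters.

(ii) Let $s$ bound the letters of $v$. By shifting and pushing, make the absolute values in $u$ exceed $s+t$. The second factor stays positive and bounded by $s$. Now shift it upwards $t$ times. This does not involve the first factor.

(iii) Let $p$ be the least positive letter. If $p\ge2$, the letters $-p$ and $p-1$ are absent. So the maximal power of $e_{p-1}$ substitutes $p\mapsto p-1$ and $-(p-1)\mapsto-p$. Repeat until $p=1$.

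In types B and C, the maximal power of $e_0$ now substitutes $1\mapsto-1$. In type D, first increase every absolute value $i\ge2$ by one, starting with the largest, using powers of $e_i$ for $-i$ and of $f_i$ for $i$. Then the maximal power of $e_0$ substitutes $1\mapsto-2$.

All these substitutions preserve order and plainness, and the exponents depend only on the content of the word. There is now one positive value fewer, so induction finishes the proof. ∎

**Lemma 4.** *For a pair $(L,R)$ of heights $(a,b)$, at most one pair of heights $(a+1,b-1)$ has word $\approx RL$. Call it $E(L,R)$ when it exists. Define $F$ in the same way with heights $(a-1,b+1)$, and put*
$$\mathrm{ov}(L,R)=b-\max\{k:E^k(L,R)\text{ exists}\}.$$
*Then $E$ and $F$ are mutually inverse. The crystal operators and $\sigma$ commute with them and preserve $\mathrm{ov}$. On plain pairs, $E=E_A$ and $\mathrm{ov}=\mathrm{ov}_A$. Finally,*
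$$\mathrm{ov}(R^*,L^*)=\mathrm{ov}(L,R)\le\min(a,b).$$

*Proof.* On negative words, $\approx$ is Knuth equivalence. One direction follows from (A3). Conversely, in any large rank, two Knuth equivalent negative words are raised by the same operators of colours $\ge1$ to words of equal weight that are highest for these colours. Since $e_0$ is undefined on negative words, these are highest weight words.

By Lemma 3(i), choose $g$ making $RL$ negative. Then $g$ maps the pairs of given heights equivalent to $RL$ bijectively onto those equivalent to $g(RL)$. A word with the same length and weight as a negative word is negative. So (A2) gives uniqueness, and $E=E_A$, $F=F_A$ on negative pairs.

Uniqueness implies the statements on inverses and commutation. Lemma 3(iii) then gives the statement on plain pairs. Transport from negative pairs gives
$$\mathrm{ov}(L,R)=a-\max\{k:F^k(L,R)\text{ exists}\}.$$
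This proves the last line, since $*$ exchanges $E$ and $F$. ∎

By the signature rule, $E$ also commutes with the crystal operators when it is applied to two adjacent columns of a longer filling.

## 4. Proof of Theorem 2

Encode the resolution of $(L,R)$ as a triple $(U,\kappa,V)$, where
$$U=(\overline{X_1'},\overline{X_2}),\qquad\kappa=(y_1,d,y_2),\qquad V=(Y_1,Y_2').$$
Thus $U$ is a negative pair and $V$ a positive pair.

**Lemma 5.** *An operator of colour $i\ge1$ acts on $(U,\kappa,V)$ by acting on the word $w(U)w(V)$ and fixing $\kappa$.*

*Proof.* We have $RL=\overline{X_2}Z_2Y_2\overline{X_1}Z_1Y_1$ and $w(U)w(V)=\overline{X_2}\,\overline{X_1'}\,Y_2'Y_1$. The factors $Z_j$ have empty reduced $i$-signature. It therefore suffices to show that the downward scan $Y\overline X\mapsto\overline{X'}Y'$ maps each $i$-string isomorphically onto an $i$-string, with $c$ constant along the string.

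Give an index the state $\varnothing$, $x$, $y$ or $\bullet$ according as it lies in neither set, in $X$ only, in $Y$ only, or in both. Record the states of $(i+1,i)$. For both $Y\overline X$ and $\overline XY$, the strings with two elements are
$$\begin{aligned}s_1&:(\varnothing,y)\to(y,\varnothing),&\qquad s_1'&:(\bullet,y)\to(y,\bullet),\\ s_2&:(x,\varnothing)\to(\varnothing,x),& s_2'&:(x,\bullet)\to(\bullet,x).\end{aligned}$$
The string with three elements is
$$(x,y)\to(\bullet,\varnothing)\to(y,x)\ \text{ for }Y\overline X,\qquad (x,y)\to(\varnothing,\bullet)\to(y,x)\ \text{ for }\overline XY.$$
All other states are singletons. The scan through $i+1$ and $i$ acts as follows.

* It maps $s_k'$ to $s_k$ and raises the counter by one.
* It fixes $s_k$ if the incoming counter is $0$. Otherwise it maps $s_k$ to $s_k'$ and lowers the counter by one.
* It maps the first three-element string to the second, leaving the counter unchanged.
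* It fixes $(x,x)$ and $(y,y)$. It sends each of $(\varnothing,\varnothing),(\varnothing,\bullet),(\bullet,\bullet)$ to one of $(\varnothing,\varnothing),(\bullet,\varnothing),(\bullet,\bullet)$. So singletons go to singletons.

In each case the outgoing counter is constant along the string. Hence the rest of the scan is the same for all its elements. ∎

Call a pair a *core* if $U$ and $V$ are empty, and write it $K(y_1,d,y_2)$. Its heights are $(d+y_1,d+y_2)$, and its word is
$$Z_2W_cZ_1,\qquad W_c=(1,2,\dots,c,-c,\dots,-2,-1).$$
By Lemmas 5 and 3(ii), the cores are exactly the pairs on which all operators of colours $\ge1$ are undefined. Hence $E$ and $F$ take cores to cores.

**Lemma 6.** *We have $EK(y_1,d,y_2)=K(y_1+1,d,y_2-1)$ if $y_2>0$, and $E$ is undefined if $y_2=0$. The symmetric statement holds for $F$. In particular $\mathrm{ov}\,K(y_1,d,y_2)=d$.*

*Proof.* In type C the two columns of a core have equal heights, so $E$ and $F$ are undefined on cores.

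Put $p=1$ and $\zeta=(0)$ in type B. Put $p=2$ and $\zeta=(1,-1)$ in type D. The parameter $d$ runs over the multiples of $p$, and we induct on it. By induction, the set of cores with parameter less than $d$ is closed under $E$ and $F$. These maps are mutually inverse, so the set of cores with parameter at least $d$ is closed too.

The core $K(0,d,p)$ has heights $(d,d+p)$. Since $\mathrm{ov}\le d$, we can apply $E$ to it $p$ times. The resulting cores have total height $2d+p<2(d+p)$, so their parameter is exactly $d$. Their heights then identify them as $K(k,d,p-k)$ for $1\le k\le p$. Thus
$$\zeta W_d\approx W_d\zeta\quad(\mathrm B),\qquad\qquad \zeta W_d\approx W_{d+1}\approx W_d\zeta\quad(\mathrm D).$$
Multiplying on both sides by powers of $\zeta$, we see that all cores with parameter $d$ and a given value of $y_1+y_2$ are equivalent. This gives the formula for $y_2>0$.

If $EK(y_1,d,0)$ existed, its right column would have height $d-1$. Its parameter would then be less than $d$, which is impossible. The argument for $F$ is symmetric. ∎

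*Proof of Theorem 2.* Let $E^\sharp$ be the operation "resolve, apply $E_A$, undo the resolution". We prove
$$E=E^\sharp\qquad\text{and}\qquad\mathrm{ov}(L,R)=\mathrm{ov}_A(L^\sharp,R^\sharp).\tag{1}$$
The second equality follows from the first, by counting how often the map can be applied.

The bracket word of the resolution consists of three consecutive parts: that of $U$, a middle part, and that of $V$. The middle part reduces to $y_2$ closing brackets followed by $y_1$ opening brackets. So $E^\sharp$, when defined, does one of three things:

* it applies $E_A$ to $U$;
* it replaces $\kappa$ by $\kappa'=(y_1+1,d,y_2-1)$;
* it applies $E_A$ to $V$.

Whether it is defined, and which case occurs, depend only on the numbers of unmatched brackets in the three parts. By Lemma 5 and (A3), $E^\sharp$ therefore commutes with the operators of colours $\ge1$. So does $E$. We may thus apply such operators before comparing the two maps.

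Choose a product $g$ of operators $e_i$ that makes the core $K=K(\kappa)$ negative. Choose $t\ge c+2$ larger than every colour in $g$. By Lemmas 3(ii) and 5, we may assume that $w(U)w(V)$ is plain, with all absolute values greater than $t$.

For a pair $Q$ with absolute values at most $t$, write $U\cdot Q\cdot V$ for the pair obtained by stacking $U$ above $Q$ and $V$ below it. The sets $X_1',Y_2'$ are disjoint and contain no index $\le t$. So the upward scan simply inserts $1,\dots,c$ in both, and $(L,R)=U\cdot K\cdot V$. The same reasoning applies after any of the three changes above, since $c$ changes by at most one.

The operators in $g$ do not involve the letters of $U$ and $V$. Hence
$$g(L,R)=U\cdot gK\cdot V.$$
This pair is plain, so $E$ acts on it as $E_A$. By Lemmas 4 and 6, the bracket word of $gK$ also reduces to $y_2$ closing brackets followed by $y_1$ opening brackets. Thus $E$ is defined on $g(L,R)$ exactly when $E^\sharp$ is defined on $(L,R)$, and it acts in the same part.

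If that part is $U$ or $V$, the result is $gE^\sharp(L,R)$. If it is the middle part, then by Lemma 6 the result is
$$U\cdot E(gK)\cdot V=U\cdot gK(\kappa')\cdot V=gE^\sharp(L,R).$$
Since $g$ is injective and commutes with $E$, we obtain (1). ∎

## 5. Slides before contraction

Call a filling of a skew shape by columns *stable* if any two adjacent columns $L,R$ have at most $\mathrm{ov}(L,R)$ common rows. By (1) and (A1), this means that adjacent columns become semistandard when resolved. The crystal operators and $\sigma$ preserve stability. Negative stable fillings, and positive ones, are ordinary semistandard tableaux.

**Proposition 7.** *For a stable filling $T$, steps 1–3 produce a stable filling $T^\circ$ with $w(T^\circ)\approx w(T)$. The map $T\mapsto T^\circ$ commutes with the crystal operators.*

*Proof.* Consider a round with columns $L,R$. Let $k$ be the number of rows that $R$ shares with the cells of the left column, including the hole. Since $R$ starts weakly above the lifted hole, $L$ itself shares $\max(k-1,0)$ rows with $R$. By (1), (A1) and (A2):

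* If $k\le\mathrm{ov}(L,R)$, the round raises $L$ by one row and the process stops.
* If $k=\mathrm{ov}(L,R)+1$, the resolved columns are semistandard but the left one cannot be raised. The hole moves right, and the pair becomes $E(L,R)$.

So, as long as $k\le\mathrm{ov}(L,R)+1$, the process is described by the shape, $\mathrm{ov}$ and $E$ alone. It then commutes with the crystal operators and preserves $\approx$.

Choose $g$ making $T$ negative. Resolution does nothing to negative pairs, and on $gT$ the process is Schützenberger's slide. Lifting the hole is harmless there: the two columns stay semistandard, and the hole walks back to its former cell, since each displaced entry was at most its former right neighbour.

Hence $k\le\mathrm{ov}+1$ in every round for $gT$. By induction on the rounds, the same holds for $T$, and $g(T^\circ)=(gT)^\circ$. The latter is a semistandard skew tableau, so $T^\circ$ is stable. ∎

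## 6. Finite rank

A *rank $n$ operation* is $\sigma$ or one of $e_i,f_i$ with $i<n$. These operations are reversible. They commute with $E$ and with contraction. They preserve $\mathrm{ov}$, admissibility, criticality, and the property of having letters of rank $n$.

By (K1), they can make an admissible prefix of a rank $n$ word negative: pass to the highest weight word and apply $\sigma$ if necessary. Dually, they can make an admissible suffix positive.

If $R$ is negative, the scan is trivial. So for $L=[X,z,Y]$, equation (1) gives
$$\mathrm{ov}(L,R)=\mathrm{ov}_A(\overline X,R),\quad\text{and $E$ acts as $E_A$ on $(\overline X,R)$, fixing $z$ and $Y$.}\tag{2}$$

**Lemma 8.** *Let $R$ be admissible, and let $L$ be a column with letters of rank $n$.*

(i) *If $\mathrm{ov}(L,R)=h(L)$, then $L$ is admissible.*

(ii) *If $L$ is admissible and $E(L,R)=(L',R')$, then $R'$ is admissible and $L'$ is admissible or critical.*

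(iii) *If $L$ is critical, then $\mathrm{ov}(\widetilde L,R)\ge\mathrm{ov}(L,R)-1$ and $\mathrm{ov}(R,\widetilde L)\ge\mathrm{ov}(R,L)-1$. Neither value changes if only a $0$ is erased.*

*Proof.* We may assume that $R$ is negative, and use (2). Note that negative columns with letters of rank $n$ are admissible.

(i) The hypothesis forces $L=\overline X$.

(ii) The column $R'$ is negative, and $L'$ is $L$ with one extra negative letter of rank $n$. Thus $h(L')\le n+1$ and $\nu_m(L')\le n+2-m$. Suppose equality holds for some $m$. Then two of the counted letters have the same absolute value, so both a negative and a positive letter are counted. Hence the first and last letters of $L'$ are counted. It follows that removing either end letter of $L'$ leaves an admissible column.

(iii) Contraction removes at most one element of $X$, and none if it erases only a $0$. This gives the assertions on $\mathrm{ov}(\widetilde L,R)$. Those on $\mathrm{ov}(R,\widetilde L)$ follow by applying $*$, which preserves admissibility and commutes with contraction. ∎

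The next lemma shows that a column through which the hole passes stays admissible. In type C this is part of a theorem of Sheats [Sh].

**Lemma 9.** *Let $L,M,R$ be admissible. Suppose that*
$$E(L,M)=(L',M'),\qquad\mathrm{ov}(M',R)<\mathrm{ov}(M,R),\qquad E(M',R)=(M'',R').$$
*Then $M''$ is admissible.*

*Proof.* Apply rank $n$ operations to $RML$ to make $R$ negative. Write $M=[X,z,Y]$ and $M'=[\hat X,\hat z,\hat Y]$. By (2) and the strict inequality, $\hat X\ne X$. So by Theorem 2 the letter moved in the resolution of $(L,M)$ is a negative letter $-x$. Hence $\hat X=X\setminus\{x\}$ and $\hat z=z$.

The sets $Y$ and $\hat Y$ have the same size. They come from upward scans whose inputs differ only at the index $x$, so they agree below $x$. Therefore
$$\nu_m(M')=\nu_m(M)-1\qquad(m\le x).$$

Deleting the opening bracket of $-x$ from the bracket word of $(\overline X,R)$ increases the number of unmatched closing brackets. It does not affect the closing brackets to its left. So the last unmatched closing bracket now lies to its right. Thus $M''$ is $M'$ with an extra letter $-x'$, where $x'\le x$.

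It follows that $\nu_m(M'')\le\nu_m(M)$ for $m\le x$, and $\nu_m(M'')=\nu_m(M')$ for $m>x$. Also $h(M'')=h(M)$. The column $M$ is admissible, and so is $M'$ by Lemma 8(ii). Hence $M''$ is admissible. ∎

### Proof of Theorem 1(a)

Let $T$ be a stable filling of straight shape $\lambda$ with admissible columns. Make its first column $C_1$ positive by rank $n$ operations. Since $\mathrm{ov}(C_1,C_2)=h(C_2)$, the image of (2) under $*$ shows that $C_2$ is positive. Continuing, we see that $T$ has become a semistandard tableau on $[n]$.

All such tableaux of shape $\lambda$ are connected by the colours $1,\dots,n-1$. So the stable fillings of shape $\lambda$ with admissible columns form a single class under rank $n$ operations. This class contains $H_\lambda$. By (K1), it is the set of KN tableaux.

Now let $T$ be a skew filling by admissible columns, and complete it by filling $\mu$ as in §2.1. For large $N$, the completed columns are admissible in rank $N$. The added letters do not affect any scan, and they are smaller than all other resolved letters. So the completion is stable exactly when $T$ is. The straight case in rank $N$ finishes the proof. ∎

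### Proof of Theorem 1(b) and (c)

By (a), the skew KN tableaux are the stable fillings with admissible columns. So those of a given shape form a crystal. By Proposition 7, $T^\circ$ is stable.

By Lemma 8(ii) and induction, both columns are admissible at the start of each round. That lemma also shows that column $j$ of $T^\circ$ is admissible or critical. The column in which the hole stops is admissible, since its entries do not change in the last round.

Suppose the hole enters a column $M$ from the left and leaves it to the right, into $R$. Let $M'$ be $M$ after it has lost a letter, and let $k$ be the number of rows shared by $M$ and $R$ in $T$. Then $\mathrm{ov}(M',R)<k\le\mathrm{ov}(M,R)$, so Lemma 9 applies.

Thus every column of $T^\circ$ other than column $j$ is admissible. In particular all letters have rank $n$, and $w(T^\circ)\sim_n w(T)$.

Suppose column $j$ of $T^\circ$ is critical and occupies rows $p,\dots,q$. Its right neighbour starts weakly above row $p$. By Lemma 8(i), that neighbour does not reach row $q$. So the bottom cell can be removed from the outer shape. The top cell is the original inner corner, so it can be returned to the inner shape. Hence step 4 produces a skew shape.

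In step 4, the number of rows shared with the left neighbour drops by one, unless it is already zero. The same holds for the right neighbour if two letters are erased. If only a $0$ is erased, the number of rows shared with the right neighbour is unchanged. By Lemma 8(iii), the new filling is stable.

By (K2), its columns are admissible and its word is $\sim_n w(T)$. Both $T\mapsto T^\circ$ and step 4 commute with the rank $n$ crystal operators. This proves (b).

Each slide makes the outer shape smaller. So a maximal sequence of slides ends at a straight shape. By (a) and (b), it ends at a KN tableau whose word is $\sim_n w(T)$. This is $P(w(T))$, which proves (c). ∎

### Proof of Theorem 1(e)

Completing an admissible column as in §2.1 only adds the new letters to both halves of its split form. So by [L1, Proposition 2.3.3], our skew tableaux of type C are the admissible skew tableaux of [L1].

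In Sheats's algorithm, the hole leaves a column to the right exactly when the column cannot be raised past it with the split form remaining semistandard. This is our condition $k>\mathrm{ov}(L,R)$. In our labelling, his horizontal move does not depend on the rank. In large rank $N$ it involves no contraction, and it preserves $\sim_N$ by [L1, Proposition 6.3.6]. By Lemma 4 it is $E$. Finally, step 4 is the contraction step of [L1, §6.2]. ∎

**Remark (injectivity).** For a fixed shape and corner, the slide on tableaux without a spin column is injective, unless the type is D and column $j$ has height $n$.

Indeed, $T^\circ$ determines $T$, by transport to type A. The number of cells of $\mathrm{jdt}(T)$ shows how many letters were erased. By (K1) and the signature rule, a critical column of highest weight is, up to $\sigma$, either $(-n,\dots,-m,m)$ or the type B column $(-n,\dots,-1,0)$. So, outside the excepted case, the height and the number of erased letters determine the component of the critical column. Contraction is injective on that component.

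The exception is real. In type D, take $R=(-n)$ and $L=(-(n-1),\dots,-1,1)$, with $L$ starting in row $2$. Both $(L,R)$ and $(\sigma L,R)$ slide to the column $(-n,\dots,-2)$.

## 7. Spin columns

Let the type be B or D. We recall the spin crystals from [KN]. The weight of $S_X$ is half that of the underlying column. The colours $1,\dots,n-1$ act on $S_X$ as they act on $\overline X$. The operator $f_0$ removes $1$ from $X$ in type B, and removes both $1$ and $2$ in type D. It is undefined when this is impossible. In type D, $\sigma$ changes whether $1\in X$.

Statement (K1) also holds for the spin tableaux of [KN], with $\lambda$ having $n$ rows and the first column of $H_\lambda$ regarded as a spin column.

Call a column *full* if it is admissible of height $n$ or critical of height $n+1$. For a full column put
$$\psi[X,z,Y]=S_X\otimes S_{[n]\setminus Y}.$$

**Lemma 10.** *The map $\psi$ commutes with rank $n$ operations and preserves every $\varepsilon_i,\varphi_i$ with $i<n$.*

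*Proof.* For colours $i\ge1$ this holds because $S_{[n]\setminus Y}$ behaves like the word $Y$.

A full column has $\nu_2<h$. So its block of letters with $|x|\le1$ has length $k\ge1$.

In type D, we have $1\in X$ exactly when this block starts with $-1$, and $1\in Y$ exactly when it ends with $1$. So $\psi$ commutes with $\sigma$, and colour $0$ follows from colour $1$.

In type B, the blocks form the $0$-string $(-1)0^{k-1}\to0^k\to0^{k-1}1$ and, if $k\ge2$, the singleton $(-1)0^{k-2}1$. Their images have signatures $++$, $-+$, $--$ and $+-$ respectively, as required. ∎

**Lemma 11.** *Let $L=[X,z,Y]$ be full and $R$ admissible.*

(i) *The number $\mathrm{ov}(L,R)$ equals the number of coordinates $\pm\frac32$ in the highest weight of the component of $R\otimes S_X$.*

(ii) *If $h(L)=n$ and $E(L,R)=([X',z',Y'],R')$, then $Y'=Y$ and $R\otimes S_X\sim_nR'\otimes S_{X'}$.*

*Proof.* In (ii), the new left column is full by Lemma 8(ii). By Lemma 10, rank $n$ operations on $RL$ correspond to those on $R\otimes S_X\otimes S_{[n]\setminus Y}$.

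Both assertions are invariant under these operations. This is clear for (i). If (ii) holds, then a crystal operator acts either on the common last spin factor on both sides, or on the two equivalent prefixes. So (ii) continues to hold. The map $\sigma$ also preserves it.

We may therefore assume that $RL$ has highest weight and that $R=(-n,\dots,-(n+1-b))$. Then $R\otimes S_X$ has highest weight, and $R\overline X$ is highest for the colours $1,\dots,n-1$. So $\overline X$ consists of an initial segment of $R$, followed by letters larger than all those of $R$. By (2), $\mathrm{ov}(L,R)$ is the number of letters common to $R$ and $\overline X$. This proves (i).

For (ii), equation (2) gives $Y'=Y$, and shows that $R'\overline{X'}$ is Knuth equivalent to $R\overline X$. So $R'\otimes S_{X'}$ has the same weight as $R\otimes S_X$ and is highest for the colours $1,\dots,n-1$. In particular the moved letter is the last letter of $R$.

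It remains to check that $\varepsilon_0(S_{X'})=0$. This says that $X'$ meets $J$, where $J=\{1\}$ in type B and $J=\{1,2\}$ in type D. If $X$ meets $J$, so does $X'$. Otherwise $\varepsilon_0(S_X)=1$, which forces $\varphi_0(R)\ge1$. Then the last letter of $R$ lies in $-J$, and again $X'$ meets $J$. ∎

### Proof of Theorem 1(d)

The column underlying $S_X$ is full. By Lemma 11(i), $\mathrm{ov}(S_X,R)$ is invariant under rank $n$ operations on $R\otimes S_X$. So the spin skew tableaux of a given shape are closed under these operations.

For a straight shape, make the spin column equal to $S_\varnothing$. As in part (a), the other columns then form a semistandard tableau on $[n]$. The colours $\ge1$ ignore $S_\varnothing$. So there is a single class, namely that of $H_\lambda$, and it consists of the spin tableaux of [KN].

Now consider a slide. If it starts in a column $j>1$, it neither uses nor changes the first column, and Section 6 applies. If it starts in the first column and only raises that column, the word is unchanged and Proposition 7 applies.

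In the remaining case, the first column of $T^\circ$ is a full critical column $[X',z',Y']$, and all other columns are admissible. By Lemma 8(i), its bottom cell can be deleted. By Lemma 11(i), replacing it by $S_{X'}$ does not change its value of $\mathrm{ov}$ with the second column. So $\mathrm{jdt}(T)$ is a spin skew tableau.

On words, this slide consists of the replacement $R\otimes S_X\mapsto R'\otimes S_{X'}$, followed by applications of $E$ to the other columns. It preserves $\sim_n$ by Lemma 11(ii).

For fixed $h(R')<n$, an element $R'\otimes S_{X'}$ is determined by its $\sim_n$-class. Indeed, in a highest weight element $R'$ is fixed and $S_{X'}$ is determined by the weight. So the replacement commutes with the crystal operators. All decisions in the slide depend only on the shape and on invariant values of $\mathrm{ov}$, so the whole slide commutes with them too. This proves (b) for spin skew tableaux, and (c) follows as before. ∎

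## 8. Evacuation

The Lusztig–Schützenberger involution $\xi$ of a highest weight crystal is characterised by
$$\xi e_i=f_{i'}\xi,\qquad\xi f_i=e_{i'}\xi,\qquad\mathrm{wt}\circ\xi=w_0\circ\mathrm{wt}.$$
Here $i\mapsto i'$ exchanges $0$ and $1$ in type D with $n$ odd, and is the identity otherwise. Santos [Sa] computed $\xi$ by sliding in type C, and [AGHT] did so in type B by passing through type C. Theorem 1 gives the type D case as well.

**Corollary 12.** *Let $T$ be a KN tableau of type $B_n$, $C_n$ or $D_n$ without a spin column. Rotate it by $180^\circ$, negate its entries, rectify it by slides in any order, and apply $\sigma^n$. The result is $\xi(T)$, and no contraction occurs.*

*Proof.* The rotated and negated filling has word $w(T)^*$. It is a skew KN tableau by Theorem 1(a) and Lemma 4. By Theorem 1(c), the procedure gives $\sigma^nP(w(T)^*)$.

This map turns $e_i$ into $f_{i'}$ and $f_i$ into $e_{i'}$, and it acts on weights by $-\sigma^n=w_0$. So it sends the lowest weight tableau of a component to the highest weight tableau of the same component. It is therefore $\xi$. Since $\xi(T)$ has as many cells as $T$, no letter is erased. ∎
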